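\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=2.8cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ovir}{\mathcal{O}^{\mathrm{vir}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\RHom}{R\mathcal{H}om}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Ind}{Ind}
\newtheorem{theorem}{Theorem}[section]
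\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Nested Hilbert schemes of points and curves]{Virtual K-theoretic invariants of nested Hilbert schemes of points and curves on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the pushforward of the virtual structure sheaf of a nested Hilbert scheme of points and curves under the map forgetting either end of the nesting. The formula holds in integral equivariant $K$-theory, on every smooth projective surface, for all curve classes and with insertions. It extends a theorem of Minddal for points on $\C^2$. We deduce a closed formula for the generating series of virtual holomorphic Euler characteristics. When $p_g>0$ this series is a finite product times Seiberg--Witten invariants. The proof determines, up to an explicit filtration, every cohomology sheaf of the McKay transform of the derived structure sheaf.
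\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a smooth connected complex projective surface with canonical bundle $K$. Gholampour, Sheshmani and Yau \cite{GSY} constructed a perfect obstruction theory on the nested Hilbert scheme
\[
S^{[\underline n]}_{\underline\beta}=\{(Z_0,\dots,Z_r;C_1,\dots,C_r)\mid I_{Z_i}(-C_i)\subset I_{Z_{i-1}}\},
\]
where $Z_i$ is a finite subscheme of length $n_i$ and $C_i$ is an effective divisor of class $\beta_i\in H^2(S,\mathbb Z)$. These spaces occur as fixed loci in Vafa--Witten theory. Gholampour and Thomas \cite{GT} expressed their virtual cycles through the Ext classes of Carlsson and Okounkov \cite{CO}, and Arbesfeld, Kool and Laarakker \cite{AKL} use a numerical $K$-theoretic version of that result. For the virtual structure sheaves themselves, Minddal recently treated the affine plane without curves.

\begin{theorem}[\cite{Min}]\label{thm:min}
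Let $p:(\A^2)^{[n_0,\dots,n_r]}\to(\A^2)^{[n_0,\dots,n_{r-1}]}$ forget $Z_r$. In localized torus equivariant $K$-theory we have $p_*\ovir=\alpha_{n_r-n_{r-1}}\ovir$, where
\[
\sum_{d\ge0}\alpha_du^d=\operatorname{PE}\left(\frac{u(1-t_1t_2)}{(1-t_1)(1-t_2)}\right).
\]
\end{theorem}

Here $\operatorname{PE}$ is the plethystic exponential. We extend this theorem to all the spaces $S^{[\underline n]}_{\underline\beta}$. With curves the pushforward is no longer a constant multiple of $\ovir$. Already for $r=1$ and $n_1=0$ it involves the Koszul class of the locus $Z_0\subset C_1$. We therefore work with a family of insertions, and prove in Theorem \ref{thm:main} that this family is closed under pushforward. Iteration gives a closed formula on every projective surface (Corollary \ref{cor:closed}), of which the following is a special case.

\begin{theorem}\label{thm:product}
Suppose $p_g(S)>0$. Choose line bundles $L_i$ of class $\beta_i$, and interpret $L_0^{-1}$ and $L_{r+1}^{-1}$ as $0$. Then
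\[
\sum_{\underline n}u_0^{n_0}\cdots u_r^{n_r}\,\chi\big(S^{[\underline n]}_{\underline\beta},\ovir\big)=\prod_{i=1}^r\SW(\beta_i)\prod_{0\le i\le j\le r}(1-u_i\cdots u_j)^{-e_{ij}},
\]
where $e_{ij}=\chi\big(S,(1-KL_i^{-1})L_{i+1}^{-1}\cdots L_j^{-1}(1-L_{j+1}^{-1})\big)$.
\end{theorem}

Here $S_\beta$ is the Hilbert scheme of divisors and $\SW(\beta)=\deg[S_\beta]^{\mathrm{vir}}$ is the Seiberg--Witten invariant \cite{DKO,CK}, which is zero unless $\beta^2=\beta K$. For $r=1$ the series is
\[
\SW(\beta)\,(1-u_0)^{\beta^2}(1-u_0u_1)^{-\chi(\oo_S)-\beta^2}.
\]

The shape of our pushforward formula is that of the vertex operator which Carlsson, Nekrasov and Okounkov \cite{CNO} found for the Ext bundle on $\C^2$. Combined with the cycle formula of \cite{GT}, their theorem suggests the answer. Our proof uses neither formula, and gives a statement about sheaves (Theorem \ref{thm:sheaf}) and not only about their classes. The case $r=1$, $n_0=0$ is a Quot scheme, whose virtual $K$-theory is studied in \cite{AJLOP}.

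Several ideas in the proof come from earlier work. We commute the nested Hilbert scheme past a Hecke correspondence, as Negu\c t \cite{Neg} does for Ext operators in $K$-theory. Categorical treatments of these correspondences are in \cite{Zha,Jia}. We compare two GIT quotients through the weights of local cohomology, as in \cite{HL}. The local splittings in Section \ref{sec:global} are in the spirit of the splitting trick of \cite{GT}.

\section{The results}

Let a torus $T$, possibly trivial, act on $S$. We write $\pi$ for any projection along $S$, and $L_i$ for the line bundle of the $i$-th universal divisor. We put $\Sym_u=\sum_ku^k\Sym^k$.

The isospectral Hilbert scheme $\widetilde S^{[n]}$ is the reduced fibre product of $S^{[n]}$ and $S^n$ over $\Sym^nS$. It has projections
\[
S^{[n]}\xleftarrow{\ \rho\ }\widetilde S^{[n]}\xrightarrow{\ \mu\ }S^n .
\]
By Haiman \cite{Hai}, $\rho$ is finite and flat, and its dualizing sheaf $\omega_n$ is invertible. For a scheme $Y$ over $S^{[n]}$ and $F\in K^0_T(Y\times S)$ we define two classes in $K^0_T(Y)$,
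\[
F^{(n)}=(\rho_*\mu^*F^{\boxtimes n})^{\fS_n},\qquad F^{\langle n\rangle}=\big(\rho_*(\omega_n\otimes\mu^*F^{\boxtimes n})\big)^{\fS_n}.
\]
The power $F^{\boxtimes n}$ is formed by representing $F$ by a complex and using the Koszul sign rule. We have $1^{(n)}=1^{\langle n\rangle}=1$. For a line bundle $A$, \eqref{eq:krug} below gives $(1-A)^{(n)}=\wedge_{-1}A^{[n]}$ and $(1-A^{-1})^{\langle n\rangle}=\wedge_{-1}(A^{[n]})^\vee$. Formal variables are treated as characters of a torus acting trivially.

\begin{theorem}\label{thm:main}
Let $X=S^{[\underline n]}_{\underline\beta}$ with $r\ge1$.
\begin{enumerate}
\item Let $X'$ be the nested Hilbert scheme obtained by deleting $(Z_r,C_r)$, and let $p:X\to X'\times S_{\beta_r}$ be the projection. For every $F\in K^0_T(X'\times S_{\beta_r}\times S)$,
\begin{multline*}
\sum_{n_r\ge0}u^{n_r}p_*\big(F^{\langle n_r\rangle}\cdot\ovir_X\big)\\
=\Sym_u\big(\pi_*(F-FKL_r^{-1})\big)\cdot\big(1-L_r^{-1}+uFL_r^{-1}\big)^{\langle n_{r-1}\rangle}\cdot\ovir_{X'\times S_{\beta_r}}.
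\end{multline*}
\item Let $X''$ be obtained by deleting $(Z_0,C_1)$, and let $p:X\to X''\times S_{\beta_1}$ be the projection. For every $G\in K^0_T(X''\times S_{\beta_1}\times S)$,
\begin{multline*}
\sum_{n_0\ge0}u^{n_0}p_*\big(G^{(n_0)}\cdot\ovir_X\big)\\
=\Sym_u\big(\pi_*(G-GL_1^{-1})\big)\cdot\big(1-KL_1^{-1}+uGL_1^{-1}\big)^{(n_1)}\cdot\ovir_{X''\times S_{\beta_1}}.
\end{multline*}
\end{enumerate}
Both identities hold in $K_0^T$ with integer coefficients. They remain true when $F$ and $G$ depend on a further parameter scheme.
\end{theorem}

For $\beta_r=0$ and $F=1$, part (1) says that $p_*\ovir_X$ is $\ovir_{X'}$ times the constant $\Sym^{n_r-n_{r-1}}(\chi_T(\oo_S)-\chi_T(K))$. Remark \ref{rem:open} explains how Theorem \ref{thm:min} is recovered.

We next compute the generating series. For $F,G\in K^0_T(S)$ let
\[
\mathsf Z=\sum_{\underline n}u_0^{n_0}\cdots u_r^{n_r}\,\chi_T\big(S^{[\underline n]}_{\underline\beta},\,G^{(n_0)}F^{\langle n_r\rangle}\ovir\big).
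\]
Put $\mathsf a_0=G$ and $\mathsf a_i=1-KL_i^{-1}$ for $i>0$. Put $\mathsf b_r=F$ and $\mathsf b_j=1-L_{j+1}^{-1}$ for $j<r$. Define
\[
\Theta=\sum_{0\le i\le j\le r}u_i\cdots u_j\;\mathsf a_i\,L_{i+1}^{-1}\cdots L_j^{-1}\,\mathsf b_j .
\]

\begin{corollary}\label{cor:series}
We have $\mathsf Z=\chi_T\big(S_{\beta_1}\times\dots\times S_{\beta_r},\ \Sym^\bullet(\pi_*\Theta)\cdot\ovir\big)$.
\end{corollary}

\begin{proof}
Set $F_r=u_rF$ and $F_{i-1}=u_{i-1}(1-L_i^{-1}+F_iL_i^{-1})$. Then
\[
F_i=\sum_{j\ge i}u_i\cdots u_jL_{i+1}^{-1}\cdots L_j^{-1}\mathsf b_j .
\]
For $i=r,\dots,1$, Theorem \ref{thm:main}(1) removes $Z_i$. It replaces the insertion $F_i^{\langle n_i\rangle}$ by $F_{i-1}^{\langle n_{i-1}\rangle}$ and produces the factor $\Sym^\bullet\pi_*(\mathsf a_iF_i)$. We are left with the pushforward of $G^{(n_0)}F_0^{\langle n_0\rangle}$ along $S^{[n_0]}$. The McKay correspondence (Section \ref{sec:mckay}) gives $\mu_*\rho^*F_0^{\langle n_0\rangle}=F_0^{\boxtimes n_0}$, so this pushforward is $\Sym^{n_0}\pi_*(GF_0)$. Finally $\sum_i\mathsf a_iF_i=\Theta$.
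\end{proof}

The remaining Euler characteristic can always be evaluated. Take $T$ trivial and $F=G=1$, and multiply out
\[
\Theta=\sum_\alpha\varepsilon_\alpha u^{d_\alpha}K^{e_\alpha}\prod_iL_i^{-v_{\alpha i}},\qquad\varepsilon_\alpha=\pm1 .
\]
If $p_g>0$ let $J=\varnothing$. If $p_g=0$ let $J$ be the set of $i$ such that $H^2(L)=0$ for all line bundles $L$ of class $\beta_i$. Take variables $z_i=1-w_i$ for $i\in J$ and put
\[
\gamma_\alpha=e_\alpha K-\sum_iv_{\alpha i}\beta_i,\qquad\xi_\alpha=u^{d_\alpha}\prod_{i\in J}z_i^{v_{\alpha i}},\qquad\chi(\gamma)=\chi(\oo_S)+\tfrac12\gamma(\gamma-K).
\]
Let $q=h^1(\oo_S)$. If $p_g=0<q$, the Albanese map is a fibration over a smooth curve of genus $q$ \cite[Chapter V]{Bea}. In that case let $k(\gamma)$ be the degree of $\gamma-K/2$ on a fibre, and define the $J\times J$ matrix
\[
D_{ii'}=\delta_{ii'}\,k(\beta_i)\frac{z_i}{1-z_i}-\sum_\alpha\varepsilon_\alpha k(\gamma_\alpha)\,v_{\alpha i}v_{\alpha i'}\frac{\xi_\alpha}{1-\xi_\alpha}.
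\]
In all other cases read $(\det D)^q$ as $1$.

\begin{corollary}\label{cor:closed}
For every $S$ and every $\underline\beta$,
\[
\mathsf Z=\prod_{i\notin J}\SW(\beta_i)\cdot\Big[\prod_{i\in J}w_i^{\chi(\beta_i)-1}\Big]\ \frac{(\det D)^q}{\prod_{i\in J}z_i}\prod_\alpha(1-\xi_\alpha)^{-\varepsilon_\alpha\chi(\gamma_\alpha)},
\]
where we expand first in the $u_i$ and then extract the indicated coefficient in the $w_i$. In particular, Theorem \ref{thm:product} holds.
\end{corollary}

\begin{proof}
We apply virtual Riemann--Roch \cite{FG} to Corollary \ref{cor:series}. Write $L_i$ as a normalized Poincar\'e bundle $\mathcal L_i$ twisted by a line bundle $\oo(1)$ on $S_{\beta_i}$. The integrand is a polynomial in the classes $c_1(\oo(1))$ and in classes from the Picard varieties.

Let $i\notin J$. The pushforward of $c_1(\oo(1))^a\cap[S_{\beta_i}]^{\mathrm{vir}}$ to the homology of $\Pic_{\beta_i}$ is $\SW(\beta_i)[\mathrm{pt}]$ for $a=0$ and zero for $a>0$. This is \cite[Theorems 6 and 7]{GT} with no points. So this factor contributes $\SW(\beta_i)$, and $L_i$ may be replaced by a fixed line bundle.

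Let $i\in J$. Then $S_{\beta_i}$ is the virtual projective bundle of the two-term complex $\pi_*\mathcal L_i$. With $z=1-w=\oo(-1)$, the projective bundle formula and the Koszul complex show that $\varphi(z)\ovir$ pushes forward to
\[
[w^{-1}]\ z^{-1}\varphi(z)\Sym_z(\pi_*\mathcal L_i)^\vee
\]
for any Laurent polynomial $\varphi$. This finishes the case $q=0$.

Suppose $q>0$. Then $\Pic^0S$ is the Jacobian of the Albanese curve, with theta class $\theta$. By Grothendieck--Riemann--Roch on that curve, the pushforward of a normalized Poincar\'e bundle of class $\gamma$ has Chern character $\chi(\gamma)-k(\gamma)\theta$. If $\operatorname{ch}V=e+c$ with $c\in H^2$, the Adams operations give
\[
\operatorname{ch}\Sym_\xi V=(1-\xi)^{-e}\exp\big(c\,\xi/(1-\xi)\big).
\]
View $v\in\mathbb Z^J$ as a homomorphism $(\Pic^0S)^J\to\Pic^0S$. In a symplectic basis of $H^1$ one finds $\int\exp(\sum_vc_v\,v^*\theta)=\det(\sum_vc_v\,vv^{t})^q$. This produces $(\det D)^q$.
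\end{proof}

Theorem \ref{thm:main} comes from a statement about sheaves in the case $r=1$. In this case we write $(W,Z,C)$ for $(Z_0,Z_1,C_1)$ and $(m,n,\beta,L)$ for $(n_0,n_1,\beta_1,L_1)$. Let $P=S_\beta\times S^m\times S^n$, with points $(C,y_1,\dots,y_m,x_1,\dots,x_n)$.

A \emph{matching} $\sigma$ is a set of pairs $(i,l)$, with $1\le i\le n$ and $1\le l\le m$, in which no $i$ and no $l$ is repeated. Let $\Sigma_\sigma\subset P$ be the subscheme where $x_i=y_l$ for $(i,l)\in\sigma$ and $y_l\in C$ for all unmatched $l$. Put
\[
N_\sigma^\vee=\bigoplus_{i\text{ unmatched}}(KL^{-1})_{x_i},\qquad
\cG_{\sigma,b}=\oo_{\Sigma_\sigma}\otimes\wedge^bN_\sigma^\vee\otimes\bigotimes_{(i,l)\in\sigma}L^{-1}_{y_l}.
\]

Let $\bX$ and $\bS_\beta$ be the derived enhancements of $S^{[m,n]}_\beta$ and $S_\beta$ described in Section \ref{sec:derived}, and put $\cA_i=\cH^{-i}(\oo_{\bS_\beta})$. Let $\widetilde\bX$ be the base change of $\bX$ to $\widetilde S^{[m]}\times\widetilde S^{[n]}$. Its classical truncation has a proper map $\kappa$ to $P$. Using $\kappa$ as a map of topological spaces, we form the complex of sheaves of vector spaces
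\[
\cK=R\kappa_*(\omega_n\otimes\oo_{\widetilde\bX}).
\]

\begin{theorem}\label{thm:sheaf}
The complex $\cK$ has no cohomology in positive degrees. Each $\cH^{-k}(\cK)$ is naturally a $T\times\fS_m\times\fS_n$-equivariant coherent sheaf on $P$. It has a finite equivariant filtration with graded pieces
\[
\bigoplus_{|\sigma|=j}\cG_{\sigma,b}\otimes\cA_{k-b},\qquad0\le j\le\min(m,n),\quad0\le b\le k .
\]
\end{theorem}

\section{Preliminaries}

\subsection{Notation and conventions}
Bold letters denote derived schemes or stacks, and their fibre products are derived. For a perfect complex $V$ with Tor-amplitude in degrees $\ge0$, we write $\bV(V)=\operatorname{Spec}\Sym V^\vee$ for its total space. We write $\RHom_\pi=R\pi_*\RHom$ and suppress evident pullbacks. The groups $K^0$ and $K_0$ are those of vector bundles and of coherent sheaves.

\subsection{The derived nested Hilbert scheme}\label{sec:derived}
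Let $\mathbf{Pic}$ be the derived stack of line bundles of class $\beta$ on $S$, with universal bundle $L$. We define $\bX$ as the complement of the zero section in
\[
\bV\big(\RHom_\pi(I_Z,I_W\otimes L)\big)\longrightarrow S^{[m]}\times S^{[n]}\times\mathbf{Pic},
\]
and $\bS_\beta$ as the case $m=n=0$. In a classical family, a fibrewise nonzero map $\phi:I_Z\to I_W\otimes L$ extends over $Z$ to a section of $L$. So the truncation of $\bX$ is $S^{[m,n]}_\beta$; compare \cite{GT}.

The map $H^i(\oo_S)\to\operatorname{Ext}^i(I_Z,I_W\otimes L)$ induced by $\phi$ is injective for $i=0$. It is surjective for $i=2$, since its Serre dual is composition with $\phi$. Hence $\bX$ is a quasi-smooth derived scheme.

For general $r$ we take the fibre product of $r$ such spaces over the intermediate Hilbert schemes. It is quasi-smooth, and its tangent complex has class
\[
\sum_{i=0}^rT_{S^{[n_i]}}+\sum_{i=1}^r\big(\RHom_\pi(I_{Z_i},I_{Z_{i-1}}\otimes L_i)-R\pi_*\oo\big).
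\]
This is the virtual tangent bundle of \cite{GSY}. The virtual structure sheaf depends only on this class \cite{Tho}. It is therefore the alternating sum of the cohomology sheaves of the derived structure sheaf \cite{CFK}.

\subsection{The McKay correspondence}\label{sec:mckay}
In this subsection and the next, $S$ may be quasi-projective. The functors
\[
\Phi_n=R\mu_*\rho^*,\qquad\Psi_n=R\mu_*\rho^!=R\mu_*(\omega_n\otimes\rho^*-)
\]
are equivalences $D^b(S^{[n]})\to D^b_{\fS_n}(S^n)$. See \cite{BKR,Hai} for $\Phi_n$ and \cite[Section 2]{Kru} for $\Psi_n$. Their inverses are their left adjoints, which send $F^{\boxtimes n}$ to $F^{\langle n\rangle}$ and $F^{(n)}$ respectively. These are statements about Fourier--Mukai kernels, so they persist after taking the product with a parameter scheme. We keep the same notation in that case.

For a line bundle $A$, Krug \cite[Theorem 1.1 and its proof]{Kru} shows that evaluation at the points $x_i$ induces an isomorphism
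\begin{equation}\label{eq:krug}
\wedge^kA^{[n]}\cong\Big(\rho_*\mu^*\wedge^k\bigoplus\nolimits_iA_{x_i}\Big)^{\fS_n}.
\end{equation}
Dually, $\Phi_n(\wedge^k(A^{[n]})^\vee)\cong\wedge^k\bigoplus_iA^{-1}_{x_i}$. As these isomorphisms come from evaluation, $\Phi_n$ sends the Koszul complex of a section $f|_Z$ of $A^{[n]}$ to the Koszul complex of $f(x_1),\dots,f(x_n)$. The case $k=0$ gives $R\mu_*\oo=\oo$. Together with \eqref{eq:krug}, this shows that
\begin{equation}\label{eq:vanish}
\wedge^kA^{[n]}\text{ has no higher direct images on }\Sym^nS.
\end{equation}

Now let $H_n=(\A^2)^{[n]}$, and let $H_{n-1,n}$ parameterize pairs $Z'\subset Z$. It has a residual point $x$, a line bundle $\ell=I_{Z'}/I_Z$, and projections
\[
H_{n-1}\times\A^2\xleftarrow{\ g\ }H_{n-1,n}\xrightarrow{\ h\ }H_n .
\]
We use three facts from \cite[Section 3]{Hai}. The variety $H_{n-1,n}$ is smooth of dimension $2n$. The relative canonical bundle of $h$ is $\ell^{-1}$. The map $\gamma:H_{n-1,n}\times_{H_{n-1}}\widetilde H_{n-1}\to\widetilde H_n$ satisfies $R\gamma_*\oo=\oo$.

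\begin{lemma}\label{lem:hecke}
Let $\delta_l:(\A^2)^{n-1}\times\A^2\to(\A^2)^n\times\A^2$ insert a copy of the last point in position $l$. Forgetting group actions, we have
\begin{align*}
\Psi_{n-1}Rg_*(\ell^{-1}\otimes h^*\mathcal E)&\cong\Psi_n\mathcal E&&\text{for }\mathcal E\in D^b(H_n),\\
\Phi_nR(h,x)_*(\ell^{-1}\otimes g^*\mathcal E)&\cong\bigoplus_{l=1}^n\delta_{l*}\Phi_{n-1}\mathcal E&&\text{for }\mathcal E\in D^b(H_{n-1}\times\A^2).
\end{align*}
The same holds with parameters.
\end{lemma}

\begin{proof}
From $R\gamma_*\oo=\oo$ we get $R\gamma_*\gamma^!=\mathrm{id}$ and $R\gamma_*\gamma^*=\mathrm{id}$. Since $h^!=\ell^{-1}\otimes h^*$, the first identity and flat base change give the first formula.

The second identity shows that $\Phi$ turns $Rg_*h^*$ into restriction from $\fS_n$ to $\fS_{n-1}$. Passing to left adjoints, $\Phi$ turns $Rh_*(\ell^{-1}\otimes g^*-)$ into induction. Apply this, with parameter space $\A^2$, to the pushforward of $\mathcal E$ along the diagonal $\A^2\to\A^2\times\A^2$.
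\end{proof}

\subsection{Sheaves supported on the loci $\Sigma_\sigma$}
The definitions of $P$, $\Sigma_\sigma$ and $\cG_{\sigma,b}$ make sense with $S_\beta$ replaced by any finite type scheme $M$ carrying a relative effective Cartier divisor in $M\times S$. Let $P^\circ\subset P$ be the open set where the $x_i$ are distinct, the $y_l$ are distinct, and no coincidence $x_i=y_l$ takes place on $C$. The sets $\Sigma_\sigma\cap P^\circ$ are disjoint, because at a point of such a set $\sigma$ is the set of all coincidences.

A coherent sheaf on an open subset of $P$ has \emph{type} $\sigma$ if it is an iterated extension of sheaves $\mathcal V\otimes\mathcal N$, with $\mathcal V$ a vector bundle on $\Sigma_\sigma$ and $\mathcal N$ coherent on $M$. The scheme $\Sigma_\sigma$ is flat over $M$ with Cohen--Macaulay fibres $S^n\times C^{m-|\sigma|}$, and the $x_i$ are free coordinates on it. Hence a sheaf of type $\sigma$ has the following two properties.
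\begin{itemize}
\item[(a)] Its associated points lie in $\Sigma_\sigma\cap P^\circ$.
\item[(b)] It has depth at least $2$ along $\{x_i=x_{i'}\}$ for $i\ne i'$, and along $\{x_i=y_l\}$ for $(i,l)\notin\sigma$.
\end{itemize}

For any sheaf let $\Fil^j$ be the subsheaf of sections supported on $\bigcup_{|\sigma|\ge j}\Sigma_\sigma$, and let $\gr^j=\Fil^j/\Fil^{j+1}$. We call a finite filtration $0=\mathcal E_0\to\dots\to\mathcal E_e=\mathcal E$ of a complex \emph{degenerate} if all the connecting maps $\cH^k(\mathcal E_a/\mathcal E_{a-1})\to\cH^{k+1}(\mathcal E_{a-1})$ vanish.

\begin{lemma}\label{lem:separate}
Let $\mathcal E$ be a filtered complex on an open subset of $P$, or on a derived scheme with this truncation. Suppose that each sheaf $\cH^k(\mathcal E_a/\mathcal E_{a-1})$ has some type, and that the filtration is degenerate at all associated points of these sheaves. Then it is degenerate everywhere. Moreover
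\[
\gr^j\cH^k(\mathcal E)=\bigoplus_{|\sigma|=j}\cH^k_\sigma,
\]
where $\cH^k_\sigma$ is filtered by those $\cH^k(\mathcal E_a/\mathcal E_{a-1})$ which have type $\sigma$. Near $\Sigma_\sigma\cap P^\circ$ this is the given filtration of $\cH^k(\mathcal E)$.
\end{lemma}

\begin{proof}
By induction on $a$, the associated points of $\cH^{k+1}(\mathcal E_{a-1})$ are among those in the hypothesis. The next connecting map vanishes at all of them, so it is zero.

If $\sigma\ne\tau$ and $|\sigma|\ge|\tau|$, choose $(i,l)\in\sigma\setminus\tau$. A sheaf $\mathcal F_\sigma$ of type $\sigma$ is supported on $\{x_i=y_l\}$. So (b) gives $\operatorname{Ext}^1(\mathcal F_\sigma,\mathcal F_\tau)=0$ for any $\mathcal F_\tau$ of type $\tau$. We may therefore exchange adjacent subquotients of $\cH^k(\mathcal E)$ until larger matchings come first. For the same reason, different matchings of equal size split off from each other. By (a), the step formed by the types with $|\sigma|\ge j$ is $\Fil^j$. The exchanges have no effect on $P^\circ$, where the supports are disjoint.
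\end{proof}

\section{Nested Hilbert schemes with a plane curve}

\subsection{Constructions}
For families of subschemes $W,Z$ and of line bundles $L$ on a projective surface, put
\begin{align*}
V&=R\pi_*\cone\big(I_W\otimes L\to\RHom(I_Z,I_W\otimes L)\big),\\
Q&=R\pi_*\cone\big(I_W\otimes L\to\RHom(I_Z,L)\big),
\end{align*}
and $N=\mathcal Ext^2_\pi(\oo_Z,L)$. By Serre duality $N^\vee=(KL^{-1})^{[n]}$. There is an exact triangle $L^{[m]}\to Q\to N[-1]$ and a homotopy cartesian square
\begin{equation}\label{eq:square}
\begin{CD}
\RHom_\pi(I_Z,I_W\otimes L)@>>>\RHom_\pi(I_Z,L)\\
@VVV@VVV\\
V@>>>Q.
\end{CD}
\end{equation}
Both cones are supported on $W\cup Z$. Hence the triangle and the map $V\to Q$ depend only on an \'etale neighbourhood of $W\cup Z$, and they are additive under disjoint unions.

Now take $\PP^2$ with $L=\oo(-1)$, trivialized on $\A^2$, and let $W,Z\subset\A^2$. By Serre duality
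\[
E_{m,n}=\RHom_\pi(I_Z,I_W(-1))[1]
\]
is a vector bundle of rank $m+n$ on $H_m\times H_n$. It receives a natural map from $E_{m,0}=\oo^{[m]}$. Let $R$ be the variety of nonzero polynomials $f$ on $\A^2$ of degree at most some fixed bound. Let $s$ be the image of $f|_W$ in $E_{m,n}$, and let
\[
\bZ_{m,n}\subset R\times H_m\times H_n
\]
be its derived zero locus. In this section we compute
\[
\cK_{m,n}=(\Phi_m\boxtimes\Psi_n)(\oo_{\bZ_{m,n}}).
\]
This is a complex on $P=R\times(\A^2)^m\times(\A^2)^n$. The loci $\Sigma_\sigma$ and the sheaves $\cG_{\sigma,b}$ refer here to the family of curves $\{f=0\}$.

Since $R\Gamma(\oo(-1))=0$, the composite $\RHom_\pi(I_Z,L)\to Q\to N[-1]$ is an isomorphism. This gives a splitting
\begin{equation}\label{eq:split}
Q=\oo^{[m]}\oplus N[-1].
\end{equation}
Write $(\tau,\nu)$ for the components of $V\to Q$. By \eqref{eq:square} the cone of $\tau$ is $E_{m,n}$. Comparison with $Z=\varnothing$ shows that the resulting map $\oo^{[m]}\to E_{m,n}$ is the natural one. Therefore
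\begin{equation}\label{eq:model}
\bZ_{m,n}=(R\times H_m\times H_n)\times_{\bV(\oo^{[m]})}\bV(V),
\end{equation}
where the maps are $f|_W$ and $\tau$. In particular $\nu$ induces a map $\nu^*:N^\vee\to\cH^{-1}(\oo_{\bZ_{m,n}})$.

\begin{lemma}\label{lem:small}
\begin{enumerate}
\item Divide a point of $\Sym^m\A^2\times\Sym^n\A^2$ into clusters with disjoint supports. \'Etale locally around it, $(\bZ_{m,n},\nu)$ is the fibre product over $R$ of the corresponding data for the clusters. Thus $\cK_{m,n}$ is the tensor product of their complexes.
\item We have $\cK_{m,0}=\oo/(f(y_1),\dots,f(y_m))$ and $\cK_{0,1}=\oo\oplus N^\vee[1]$.
\item The only cohomology sheaves of $\cK_{1,1}$ are $\cH^0=\oo/f(y)I_\Delta$, where $\Delta=\{x=y\}$, and $\cH^{-1}$, which is locally isomorphic to $\oo/f(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two splittings of $Q$ differ by a class in $H^1(N^\vee\otimes\oo^{[m]})$. By \eqref{eq:vanish}, this group vanishes over any affine scheme \'etale over the symmetric products. So \eqref{eq:split} is locally the sum of the splittings for the clusters, and (1) follows from \eqref{eq:model}.

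The first formula in (2) is the statement about Koszul complexes in Section \ref{sec:mckay}, since the $f(y_l)$ form a regular sequence. For the second, $E_{0,1}=N$ and $s=0$.

For $m=n=1$, the complex $V=\RHom_\pi(\oo_x,I_y)[1]$ is $I_\Delta[-1]$ up to a line bundle. Thus $\oo\to E_{1,1}$ is locally a free resolution of $I_\Delta$. By Hilbert--Burch its two components $c_1,c_2$ generate $I_\Delta$. So $\cK_{1,1}$ is locally the Koszul complex of $(f(y)c_1,f(y)c_2)$, which gives (3).
\end{proof}

\subsection{Removing one point}
The next proposition is the main step. In it we ignore all group actions.

\begin{prop}\label{prop:recursion}
The complex $\cK_{m,n}$ has a finite filtration whose graded pieces are the complexes $\oo_{\Sigma_\sigma}[b]$, each occurring $\binom{n-|\sigma|}{b}$ times.
\end{prop}

\begin{proof}
We use induction on $n$, starting from Lemma \ref{lem:small}(2). Let $n\ge1$, and work over $R\times H_m\times H_{n-1}\times\A^2$ with points $(f,W,Z',x)$. The complexes
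\[
A=\RHom_\pi(I_{Z'},\oo_x),\qquad A'=\RHom_\pi(\oo_x,I_W(-1))[1]
\]
have Tor-amplitude $[0,1]$ and ranks $1$ and $-1$. Their determinants are trivial, being trivial outside codimension two. Composition gives a map $A\otimes A'\to E_{m,n-1}$. Let
\[
\mathbf U=\{(a,a')\mid a'\circ a=s\}\subset\bV(A\oplus A')
\]
be the derived zero locus. We grade $\oo_{\mathbf U}$ by giving $A^\vee$ weight $1$ and $A'^\vee$ weight $-1$. Let $\mathcal M$ be its part of weight $-1$, a complex on the base. We compute $\mathcal M$ in two ways.

\emph{The open set $a\ne0$.} The quotient $(\bV(A)\setminus0)/\mathbb G_m$ is quasi-smooth. Omitting the factor $R\times H_m$, its virtual dimension is $2n$, and its truncation parameterizes quotients $I_{Z'}\to\oo_x\otimes\ell$. This truncation is $H_{n-1,n}$, which has dimension $2n$, so the quotient is classical. On it, the sequence $I_Z\to I_{Z'}\to\oo_x\otimes\ell$ gives a triangle
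\[
A'\otimes\ell^{-1}\xrightarrow{\ \circ a\ }E_{m,n-1}\longrightarrow E_{m,n}
\]
whose second map sends $s$ to $s$. Lifting $s$ along the first map is the same as trivializing its image under the second. Hence $\{a\ne0\}/\mathbb G_m$ is the derived pullback of $\bZ_{m,n}$ along $h$. Functions of weight $-1$ are sections of $\ell^{-1}$.

\emph{The open set $a'\ne0$.} We have $\operatorname{Ext}^1(\oo_x,I_W)=\operatorname{Hom}(\oo_x,\oo_W)$. So, omitting $R\times H_{n-1}$, the truncation of $(\bV(A')\setminus0)/\mathbb G_m$ is the variety $H_{m-1,m}$ of pairs $W'\subset W$. It is empty if $m=0$. The virtual dimension is $2m$, so this quotient is also classical. The sequence $I_W\to I_{W'}\to\oo_x\otimes\ell$ gives a triangle
\[
A\otimes\ell\xrightarrow{\ a'\circ\ }E_{m,n-1}\longrightarrow E_{m-1,n-1}.
\]
Hence $\{a'\ne0\}/\mathbb G_m$ is the derived pullback of $\bZ_{m-1,n-1}\times\A^2$ along $g$. Functions of weight $-1$ are again sections of $\ell^{-1}$.

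\emph{The closed sets.} Let $B=[B^0\to B^1]$ be a complex of vector bundles of rank $e$. The local cohomology of $\Sym B^\vee$ along the zero section is
\[
\det B^0\otimes\Sym B^0\otimes\Sym\big((B^1)^\vee[1]\big)[-\operatorname{rk}B^0],
\]
with the Koszul differential. It lies in polynomial degrees $\le-e$, and its part of degree $-e$ is $\det B[-e]$.

It follows that the local cohomology $\mathcal T$ of $\oo_{\bV(A\oplus A')}$ along $\{a=0\}$ admits maps of modules
\[
\mathcal T\longleftarrow\det A[-1]\otimes\Sym A'^\vee\longrightarrow\det A[-1]
\]
whose cones have weights $\le-2$. The module $\oo_{\mathbf U}$ is a finite Koszul complex with generators of weight $0$. So both maps become isomorphisms in weight $-1$ after tensoring with $\oo_{\mathbf U}$. On $a=a'=0$ the equation of $\mathbf U$ is $s=0$. Therefore the weight $-1$ part of the local cohomology of $\oo_{\mathbf U}$ along $\{a=0\}$ is $\oo_{\bZ_{m,n-1}\times\A^2}[-1]$.

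Along $\{a'=0\}$ the same argument applies. The extreme part is now $\det A'[1]$, again of weight $-1$, and the cones have weights $\ge0$. We obtain $\oo_{\bZ_{m,n-1}\times\A^2}[1]$.

\emph{Conclusion.} The two local cohomology triangles are therefore
\begin{align*}
\oo_{\bZ_{m,n-1}\times\A^2}[-1]&\to\mathcal M\to Rg_*(\ell^{-1}\otimes h^*\oo_{\bZ_{m,n}}),\\
\oo_{\bZ_{m,n-1}\times\A^2}[1]&\to\mathcal M\to R(h,x)_*(\ell^{-1}\otimes g^*\oo_{\bZ_{m-1,n-1}\times\A^2}).
\end{align*}
Apply $\Phi_m\boxtimes\Psi_{n-1}$ and Lemma \ref{lem:hecke}. We find that $\cK_{m,n}$ is an iterated extension of
\[
\cK_{m,n-1}\boxtimes\oo[1],\qquad\bigoplus_{l=1}^m\delta_{l*}(\cK_{m-1,n-1}\boxtimes\oo),\qquad\cK_{m,n-1}\boxtimes\oo .
\]
The outer terms account for the matchings in which $x_n$ is unmatched, by Pascal's rule. The $l$-th middle summand accounts for the matchings containing $(n,l)$.
\end{proof}

\subsection{The cohomology sheaves}
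The filtration just constructed depends on the order of the $x_i$. We now replace it by a canonical one.

On $P^\circ$ the complex $\cK_{m,n}$ is the pullback of the algebra $\oo_{\bZ_{m,n}}$. The clusters there are single points $x_i$, single points $y_l$, and pairs $x_i=y_l$ off the curve. Lemma \ref{lem:small} shows that, locally on $P^\circ$, the complex $\cK_{m,n}$ is the sum of its shifted cohomology sheaves. It also shows that multiplication and $\nu^*$ give
\begin{equation}\label{eq:generic}
\cH^{-b}(\cK_{m,n})|_{P^\circ}=\bigoplus_\sigma\oo_{\Sigma_\sigma}\otimes\wedge^bN^\vee_\sigma|_{P^\circ}.
\end{equation}
We regard $\cG_{\sigma,b}$ as the subsheaf of $\oo_{\Sigma_\sigma}\otimes\wedge^bN^\vee_\sigma$ of multiples of $\prod_{(i,l)\in\sigma}f(y_l)$. The two agree on $P^\circ$.

\begin{prop}\label{prop:plane}
The complex $\cK_{m,n}$ has no cohomology in positive degrees, and \eqref{eq:generic} extends to isomorphisms
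\[
\gr^j\cH^{-b}(\cK_{m,n})\cong\bigoplus_{|\sigma|=j}\cG_{\sigma,b}.
\]
\end{prop}

\begin{proof}
Here $\Sigma_\sigma$ is Cohen--Macaulay, so its associated points are its generic points. At such a point $\eta$, the cohomology of $\cK_{m,n}$ has total length $2^{n-|\sigma|}\operatorname{length}\oo_{\Sigma_\sigma,\eta}$ by \eqref{eq:generic}. This is also the total length of the graded pieces in Proposition \ref{prop:recursion}. So that filtration is degenerate at $\eta$, and Lemma \ref{lem:separate} applies. It remains to identify the summands $\cH^{-b}_\sigma$.

Both $\cH^{-b}_\sigma$ and $\cG_{\sigma,b}$ have type $\sigma$. By (a), they are subsheaves of the pushforward of their common restriction to $P^\circ$. By (b), it suffices to compare them near a point of $\Sigma_\sigma$ at which the $x_i$ are distinct and $x_i\ne y_l$ for $(i,l)\notin\sigma$.

At such a point take as clusters the pairs in $\sigma$, the single unmatched $x_i$, and the set of all unmatched $y_l$. The cohomology sheaves in Lemma \ref{lem:small} are flat over $R$, so the cohomology of $\cK_{m,n}$ is their tensor product. For each pair in $\sigma$ we have an exact sequence of $R$-flat sheaves
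\[
0\to f(y)\oo_\Delta\to\oo/f(y)I_\Delta\to\oo/f(y)\to0.
\]
These sequences filter the tensor product. A subquotient which uses a factor $\oo/f(y)$ from one of the pairs, in degree $0$ or $-1$, has type a proper subset of $\sigma$. Hence $\cH^{-b}_\sigma$ is obtained by taking $f(y)\oo_\Delta$ from every pair. This is $\cG_{\sigma,b}$.
\end{proof}

\section{Passing to an arbitrary surface}\label{sec:global}

\subsection{The local structure}
We return to the projective surface $S$. The definition of $\bX$ does not provide a morphism to $\bS_\beta$, so we construct one locally.

Let $\bY=\bS_\beta\times S^{[m]}\times S^{[n]}$. Let $\bY'$ be the complement of the zero section in $\bV(\RHom_\pi(I_Z,L))$ over $S^{[m]}\times S^{[n]}\times\mathbf{Pic}$. The triangle $R\pi_*L\to\RHom_\pi(I_Z,L)\to N[-1]$ gives a map
\[
\nu:\bY'\to\bV(N[-1])
\]
whose fibre over the zero section is $\bY$. In particular $\bY$ and $\bY'$ have the same truncation. Pulling back the filtration of $\Sym(N^\vee[1])$ by degree, we see that
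\begin{equation}\label{eq:adic}
\oo_{\bY'}\text{ has a finite filtration with graded pieces }\wedge^iN^\vee[i]\otimes\oo_\bY .
\end{equation}
By \eqref{eq:square} we have $\bX=\bY'\times_{\bV(Q)}\bV(V)$. For an open set $B\subset S_\beta\times\Sym^mS\times\Sym^nS$, a subscript $B$ will denote the open part lying over $B$. We write $\mathbf B$ for $B$ with the derived structure coming from $\bS_\beta$.

\begin{lemma}\label{lem:local}
Every closed point of $S_\beta\times\Sym^mS\times\Sym^nS$ has an affine neighbourhood $B$ with the following data.
\begin{enumerate}
\item A trivialization of $L$ near $W\cup Z$ in $\bY'_B\times S$, and a retraction $\lambda:\bY'_B\to\bY_B$ over $S^{[m]}\times S^{[n]}$. The pair $(\lambda,\nu)$ identifies $\bY'_B$ with the total space of $N[-1]$ over $\bY_B$.
\item A map $\mathbf B\to R\times\Sym^m\A^2\times\Sym^n\A^2$, given by a polynomial $f'$ and by \'etale coordinates on $S$. On $W$, the polynomial $f'$ agrees with the equation of the universal divisor.
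\item An isomorphism between $\bX_B$ and the base change of $\bZ_{m,n}$ to $\mathbf B$. It is compatible with $\nu$, and it lies over $\bY_B$, where $\bX_B$ maps to $\bY_B$ through $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the point consist of a curve $C$ and two cycles. Choose an \'etale map to $\A^2$ from a neighbourhood of their joint support which is injective on that support. Choose an affine open $\Omega\subset S_\beta\times S$ containing $\{C\}\times(\text{support})$, on which $L$ is trivial and the coordinates are defined. Take $B$ so small that the injectivity and the containment hold at all of its points. We may also assume that $\mathbf B$ lies over an open $\mathbf M\subset\bS_\beta$ which is the derived zero locus of finitely many functions on an affine space. Over $B$, the Hilbert schemes, the isospectral Hilbert schemes and $S^m\times S^n$ are base changes of those of $\A^2$.

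By \eqref{eq:adic} and \eqref{eq:vanish}, the restriction map
\begin{equation}\label{eq:restrict}
R\Gamma(\bY'_B,\mathcal E)\to R\Gamma(\bY_B,\mathcal E)
\end{equation}
has fibre in degrees $\le-1$ for $\mathcal E=\oo$ and for $\mathcal E=\oo^{[m]}$. The same holds for $L$ on the preimages of $\Omega$ in $\bY'_B\times S$ and $\bY_B\times S$. As $\Omega$ is affine, the generator of $L$ lifts to the corresponding open part of $\bS_\beta\times S$. By what we just said, it lifts further to the preimage of $\Omega$ in $\bY'_B\times S$. With this trivialization, $N$ and the map $V\to Q$ on $\bY'_B$ are pulled back from $H_m\times H_n$.

The algebra of functions on $\mathbf M$ is quasi-free on generators of degrees $0$ and $-1$. The obstructions to lifting its map to $R\Gamma(\bY_B,\oo)$ through \eqref{eq:restrict} lie in $H^1$ and $H^0$ of the fibre, so they vanish. This gives $\lambda$. The map $(\lambda,\nu)$ is an isomorphism on the graded pieces of \eqref{eq:adic}, hence an isomorphism. This proves (1).

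Using \eqref{eq:split}, write the map $\bY'_B\to\bV(Q)$ as $(\tilde f,\nu)$. On $\bY_B$, the section $\tilde f$ is the restriction to $W$ of the equation of the divisor. By \eqref{eq:restrict} and \eqref{eq:krug},
\[
H^0(\bY'_B,\oo^{[m]})=H^0(\bY_B,\oo^{[m]})=\oo(B)\otimes_{\C[\A^{2m}]^{\fS_m}}\C[\A^{2m}]^{\fS_{m-1}}.
\]
Multisymmetric polynomials are generated by power sums, so this $\oo(B)$-algebra is generated by the two coordinates of the distinguished point. Hence $\tilde f$ is homotopic to $\lambda^*(f'|_W)$ for a polynomial $f'$ with coefficients in $\oo(B)$. The characteristic polynomial of the first coordinate on $\oo_W$ is monic and vanishes on $W$. Adding a high power of it, or the constant $1$ in place of $f'$ if $m=0$, makes $f'$ nonzero at every point of $B$. This proves (2).

Finally, by (1) the factor $N[-1]$ cancels in the fibre product:
\[
\bX_B=\bY'_B\times_{\bV(\oo^{[m]}\oplus N[-1])}\bV(V)\cong\bY_B\times_{\bV(\oo^{[m]})}\bV(V).
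\]
Comparison with \eqref{eq:model} gives (3).
\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Theorem \ref{thm:sheaf}]
Fix $B$ as in Lemma \ref{lem:local}. Over $B$, the map $\kappa$ lifts to a morphism to $\bS_\beta\times S^m\times S^n$. By base change, $\cK$ is there the derived pullback of $\cK_{m,n}$. In particular its cohomology sheaves are coherent over $B$.

Filter $\cK_{m,n}$ by its truncations, and refine this filtration using Proposition \ref{prop:plane}, so that the graded pieces are the $\cG_{\sigma,b}[b]$. The equations of $\Sigma_\sigma$ pull back to the equations of the corresponding locus for $S$, and they remain a regular sequence on the fibres over $S_\beta$. So the pullback of $\cG_{\sigma,b}$ is flat over $\bS_\beta$, and its cohomology sheaves are the $\cG_{\sigma,b}\otimes\cA_i$.

The open set $P^\circ$ maps to its counterpart for the plane, on which the filtration locally splits. Hence the pulled back filtration is degenerate on $P^\circ$. Lemma \ref{lem:separate} now gives the theorem over $B$, apart from equivariance.

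We must show that the module structure, the filtration and the identification of its graded pieces do not depend on the choices. By (a), the sheaf $\cH^{-k}(\cK)$ and its quotients by the steps of the filtration have no sections supported outside $P^\circ$. So it is enough to describe these data intrinsically on $P^\circ$.

Over $P^\circ$ the map $\kappa$ is a closed embedding and $\omega_n$ is canonically trivial. Thus $\cH^*(\cK)$ is the graded algebra $\cH^*(\oo_{\widetilde\bX})$, which fixes the module structure. Let $\mathfrak n$ be the ideal generated by $\nu^*N^\vee$. It involves no choices. Near $\Sigma_\sigma\cap P^\circ$, formula \eqref{eq:generic} identifies the algebra with
\[
\oo_{\Sigma_\sigma}\otimes\wedge^\bullet N_\sigma^\vee\otimes\cA_\bullet .
\]
The filtration by $b$ is therefore the filtration by powers of $\mathfrak n$. Its graded pieces are identified by multiplication, using $\nu^*$ and the map
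\[
\lambda^*:\cA_\bullet\to\cH^*(\oo_{\widetilde\bX})/\mathfrak n .
\]
This last map is independent of $\lambda$. Indeed, by Lemma \ref{lem:local}(1), restriction is an isomorphism $\cH^*(\oo_{\bY'})/(\nu^*N^\vee)\to\cH^*(\oo_\bY)$, and every $\lambda^*$ induces its inverse.

Hence the local data glue. The intrinsic description is preserved by $T\times\fS_m\times\fS_n$, so the result is equivariant.
\end{proof}

\section{$K$-theoretic calculations}

For $0\le j\le\min(m,n)$ let $\delta:S^j\times S^{m-j}\times S^{n-j}\to S^m\times S^n$ repeat the first factor. Define a class in $K^0_{T\times\fS_m\times\fS_n}(P)$ by
\[
\Gamma_j=\Ind_{\fS_j\times\fS_{m-j}\times\fS_{n-j}}^{\fS_m\times\fS_n}\delta_*\Big((L^{-1})^{\boxtimes j}\boxtimes(1-L^{-1})^{\boxtimes(m-j)}\boxtimes(1-KL^{-1})^{\boxtimes(n-j)}\Big).
\]

\begin{prop}\label{prop:kernel}
Let $\iota:S^{[m,n]}_\beta\to S_\beta\times S^{[m]}\times S^{[n]}$ be the inclusion. In $K_0^{T\times\fS_m\times\fS_n}(P)$ we have
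\[
(\Phi_m\boxtimes\Psi_n)(\iota_*\ovir)=\sum_j\Gamma_j\cdot\ovir_{S_\beta}.
\]
\end{prop}

\begin{proof}
Consider the spectral sequence
\[
R^a\kappa_*\big(\omega_n\otimes\cH^b(\oo_{\widetilde\bX})\big)\Longrightarrow\cH^{a+b}(\cK).
\]
It is equivariant. It is also $\oo_P$-linear, because $\kappa$ lifts locally to a morphism of derived schemes. Since $\rho$ is flat, the alternating sum of its second page is the left side of the proposition. By Theorem \ref{thm:sheaf}, the alternating sum of its abutment is $\sum_{\sigma,b}(-1)^b\cG_{\sigma,b}\cdot\ovir_{S_\beta}$.

The matchings of size $j$ form a single orbit with stabilizer $\fS_j\times\fS_{m-j}\times\fS_{n-j}$. The Koszul complex of the conditions $y_l\in C$ has class $(1-L^{-1})^{\boxtimes(m-j)}$, and $\wedge_{-1}N_\sigma^\vee=(1-KL^{-1})^{\boxtimes(n-j)}$. So these matchings contribute $\Gamma_j\cdot\ovir_{S_\beta}$.
\end{proof}

As $\Phi_m\boxtimes\Psi_n$ is invertible, the proposition determines $\iota_*\ovir$ completely.

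\begin{proof}[Proof of Theorem \ref{thm:main}]
For (1), put $(m,n,\beta,L)=(n_{r-1},n_r,\beta_r,L_r)$. Applying $\Phi_m^{-1}$ to Proposition \ref{prop:kernel} gives
\[
\Psi_n(\iota_*\ovir)=\sum_j\Phi_m^{-1}(\Gamma_j)\cdot\ovir_{S_\beta}
\]
on $S_\beta\times S^{[m]}\times S^n$. The derived enhancement of $X$ is the fibre product over $S^{[m]}$ of those of $X'$ and $S^{[m,n]}_\beta$. So $\ovir_X$ is the refined Gysin pullback of $\ovir_{X'}\boxtimes\ovir$ along the diagonal of the smooth variety $S^{[m]}$. This pullback commutes with proper pushforward and with multiplication by perfect complexes. Hence, on $X'\times S_\beta\times S^n$,
\begin{equation}\label{eq:final}
\Psi_n(\ovir_X)=\sum_j\Phi_m^{-1}(\Gamma_j)\cdot\ovir_{X'\times S_\beta}.
\end{equation}
We may take the external product of this identity with any class on a parameter scheme.

Now multiply \eqref{eq:final} by $F^{\boxtimes n}$, push forward along $S^n$ and take $\fS_n$-invariants. By the projection formula the left side becomes $p_*(F^{\langle n\rangle}\cdot\ovir_X)$. By Frobenius reciprocity the $j$-th term on the right becomes
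\[
\Sym^{n-j}\big(\pi_*(F-FKL^{-1})\big)\cdot\Phi_m^{-1}\Ind_{\fS_j\times\fS_{m-j}}^{\fS_m}\Big((FL^{-1})^{\boxtimes j}\boxtimes(1-L^{-1})^{\boxtimes(m-j)}\Big)
\]
times $\ovir_{X'\times S_\beta}$. Multiply by $u^n=u^{n-j}u^j$ and sum over $n$ and $j$. The binomial formula
\[
(F_1+F_2)^{\boxtimes m}=\sum_j\Ind\big(F_1^{\boxtimes j}\boxtimes F_2^{\boxtimes(m-j)}\big)
\]
then gives (1).

For (2), put $(m,n,\beta,L)=(n_0,n_1,\beta_1,L_1)$ and apply $\Psi_n^{-1}$ to Proposition \ref{prop:kernel} instead. Pull back to $X''$, multiply by $G^{\boxtimes m}$, push forward along $S^m$ and take $\fS_m$-invariants. The calculation is the same, with the roles of $1-L^{-1}$ and $1-KL^{-1}$ exchanged.
\end{proof}

\begin{remark}\label{rem:open}
Identity \eqref{eq:final} holds before integrating over the points of $S$. It therefore restricts to the locus where all the $Z_i$ lie in a $T$-invariant open subset. Take $\A^2\subset\PP^2$ and $\underline\beta=0$. Then only $j=m$ contributes. Pushing forward by localization with $F=1$ gives the coefficient of $u^{n-m}$ in
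\[
\Sym_u\chi_T(\A^2,1-K)=\operatorname{PE}\left(\frac{u(1-t_1t_2)}{(1-t_1)(1-t_2)}\right).
\]
This is Theorem \ref{thm:min}.
\end{remark}

\end{document}
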